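# Exact Convergence Rates for Severely Ill-Posed Linear Inverse Problems in Phase Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the regularisation error of each individual solution for translation invariant measurements of an object that is compactly supported in a bounded convex domain. This class contains limited angle tomography, downward continuation and the inversion of the Laplace transform, and in general it admits no explicit diagonalisation. We construct a function $h(x,\xi)$ on phase space such that, at noise level $\delta$ and up to a power of $\delta$, the error of every standard spectral method lies between the norms of the solution in the regions $\{h>(1\pm\varepsilon)|\log\delta|\}$. From this we obtain necessary and sufficient smoothness conditions for logarithmic rates, a characterisation of the attainable rates, and the exact leading term of the error for objects with edges.

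## 1. Introduction

Let $L$ be an injective bounded linear operator between Hilbert spaces, and let $y=Lf^\dagger$. From data $\tilde y$ with $\|\tilde y-y\|\le\delta$, a spectral regularisation method computes
$$f_\alpha(\tilde y)=r_\alpha(L^*L)L^*\tilde y .$$
Neubauer [16] showed for Hölder rates, and Albani, Elbau, de Hoop and Scherzer [1] for general rates, that the speed of convergence is equivalent to the decay of the spectral function
$$e(\lambda)=\|E_{[0,\lambda]}f^\dagger\|^2,$$
where $E$ is the spectral measure of $L^*L$. In [1], this decay is also shown to be equivalent to variational and to approximate source conditions.

These results leave open what the decay of $e$ says about $f^\dagger$ in a concrete problem. Hohage and Weidling [10], following [9], answered this when $L^*L$ is a function of a Laplace–Beltrami operator, and found Besov spaces. That assumption excludes problems with missing data.

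In limited angle tomography, for instance, it is known which singularities are visible [18] and that the singular values decay exponentially [14]. There are logarithmic stability and instability estimates [7, 12], and minimax rates on sets defined through the singular system [11]. For stability estimates for related truncated transforms, see [15]. To our knowledge, neither an explicit description of the objects that are reconstructed at a given rate nor the leading term of the error has been available.

Our aim is to compute $e$ for the operators
$$L:L^2(\Omega)\to L^2(\mathbb R^d),\qquad Lf=(2\pi)^{-d/2}\,m\hat f. \tag{1.1}$$
The symbol $m$ may be discontinuous, decay exponentially, and vanish on large sets. The constraint $\operatorname{supp}f\subset\overline\Omega$ makes the problem uniquely solvable, but it also prevents a diagonalisation by the Fourier transform.

In Section 2 we associate with $\Omega$ and $m$ a *visibility function* $h(x,\xi)$. In Section 3 we prove the main result: $E_{[0,\delta^2]}$ acts as the restriction to the phase space region $\{h>|\log\delta|\}$. Thus an oscillation of frequency $\xi$ at the point $x$ is reconstructed once the noise level is below roughly $\mathrm e^{-h(x,\xi)}$, and is lost before that. Section 4 turns this into two-sided error estimates. Section 5 contains the converse results, and Section 6 the exact asymptotics for objects with edges.

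The proof uses plurisubharmonic functions and Hörmander's $\bar\partial$-estimate. Their use for localisation on a contact set goes back to Berman's work on Bergman kernels [5]. Hitrik, Sjöstrand and Vogel [8] use related ideas to count exponentially small singular values of $\bar\partial$. Normal derivatives of extremal functions along $\mathbb R^d$, which underlie our definition of $h$, appear in [3]. For $d=1$ and exponentially decaying symbols, the eigenvalue asymptotics of (1.1) are due to Widom [20].

## 2. The Visibility Function

**Definition 2.1.** A measurable function $w:\mathbb R^d\to[0,\infty]$, $w\not\equiv\infty$, is *thick* if there are $\kappa>0$ and $A\ge0$ with
$$\big|\{\eta\in B_r(\xi)\mid w(\eta)\le w(\xi)+Ar\}\big|\ge\kappa|B_r|\qquad\text{for all }\xi\in\mathbb R^d,\ r\ge1 .$$

**Notation 2.2.** Let $\Omega\subset\mathbb R^d$ be bounded, open and convex, with support function $H(\tau)=\sup_{x\in\Omega}x\cdot\tau$. Functions on $\Omega$ are extended by zero. We write complex frequencies as $\zeta=\eta+\mathrm i\tau$ and set $\hat f(\zeta)=\int \mathrm e^{-\mathrm iy\cdot\zeta}f(y)\,\mathrm dy$.

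The symbol $m:\mathbb R^d\to[0,\infty)$ satisfies $\sup_\xi\int_{B_1(\xi)}m^2<\infty$, and
$$w=\max\{0,-\log m\}$$
is assumed to be thick. Then $L$ is bounded by the Plancherel–Pólya inequality, and injective because $\hat f$ is analytic. We shall need the Lipschitz minorant
$$W(\xi)=\inf_\eta\big(w(\eta)+|\xi-\eta|\big).$$

We fix a compact set $K\subset\Omega$, put $\rho=\operatorname{dist}(K,\partial\Omega)$, and choose $D$ with $\Omega\subset B_{D/3}(0)$. We also fix $\psi=\hat\beta$, where $\beta\in C_c^\infty(B_{1/2})$ is an even probability density. Thus $|\psi(\zeta)|\le\mathrm e^{|\tau|/2}$, and
$$|\psi(\zeta)|\le C_k(1+|\zeta|)^{-k}\mathrm e^{|\tau|/2}\ \text{ for all }k,\qquad|\psi(\zeta)|\ge\tfrac13\ \text{ for }|\zeta|\le1 .$$
The letters $C$ and $c$ denote positive constants that may change from line to line. We abbreviate plurisubharmonic by psh.

**Example 2.3.** All our results depend on $L$ only through $L^*L$.

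(i) Every Lipschitz function $w$ is thick. This covers downward continuation, where $m=\mathrm e^{-b|\xi|}$. It also covers the Laplace transform on $L^2(a,b)$, $0<a<b$, for which a logarithmic substitution gives $m^2=\pi/\cosh(\pi\xi)$.

(ii) Let $d\ge2$, and let $\Gamma=-\Gamma\ne\mathbb R^d$ be a finite union of closed convex cones with non-empty interior. Consider the Radon transform restricted to the hyperplanes with normal in $\Gamma$. By the Fourier slice theorem, it corresponds to $m=c|\xi|^{(1-d)/2}\mathbb 1_\Gamma$, with $m(0)=1$. Here $w$ is Lipschitz on $\Gamma$ and infinite elsewhere, and hence thick.

Thickness is used through the following estimate. Its first step is a standard inequality of Remez type, compare [6].

**Lemma 2.4.** *For every $\varepsilon>0$ there are $r\in(0,1)$ and $N_0$ with the following property. Let $N\ge N_0$ and $0\le\ell\le3N$. Let $u$ be psh on $\mathbb C^d$ with $u(\zeta)\le D|\tau|$, and suppose that $u\le w-\ell$ on $\mathbb R^d$ outside a set of measure at most one. Then*
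$$u(\zeta)\le w(\eta_0)-\ell+\varepsilon N\qquad\text{for all }\eta_0\in\mathbb R^d,\ |\zeta-\eta_0|\le rN .$$

*Proof.* Let $v$ be subharmonic with $v\le1$ on the disc $|z|\le R$, and $v\le0$ on a compact set $S\subset[-a,a]$ with $|S|\ge\kappa'a$, where $a\le R/2$. The Green potential
$$G(z)=\frac1{|S|}\int_S\log\frac{|R^2-tz|}{R|z-t|}\,\mathrm dt$$
satisfies $G\le\log(R/a)+C(\kappa')$ on the disc, and $G\ge\log(R/a)-1$ for $|z|\le a$. The maximum principle gives $v\le1-G/\max G$. Hence
$$v(z)\le\frac{C(\kappa')}{\log(R/a)}\qquad\text{for }|z|\le a. \tag{2.1}$$

Now let $w(\eta_0)<\infty$, let $r$ be small, and put $M=w(\eta_0)-\ell+ArN$. For large $N$, we have $u\le M$ on a subset of $B_{rN}(\eta_0)$ of relative measure at least $\kappa/2$. On the complex ball $|\zeta-\eta_0|\le N$, we have $u\le M+(D+3)N$.

By polar coordinates, each $\eta\in B_{2rN}(\eta_0)$ lies on a real line that meets this subset in linear measure at least $\kappa'rN$, with $\kappa'=\kappa'(d,\kappa)$. Applying (2.1) on the complexified line gives
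$$u(\eta)\le M+\frac{CN}{\log(1/r)}.$$
A second application, to $z\mapsto u(\eta+z\tau/|\tau|)$ with $S=[-rN,rN]$, extends this bound to $|\zeta-\eta_0|\le rN$, with a larger $C$. Finally, we choose $r$ so that $Ar+C/\log(1/r)\le\varepsilon$. $\square$

**Definition 2.5.** For $(x,\xi)\in\Omega\times\mathbb R^d$, let $h(x,\xi)$ be the supremum of all $\ell\ge0$ for which there is a psh function $u$ on $\mathbb C^d$ with
$$u(\zeta)\le H(\tau)\ \text{ on }\mathbb C^d,\qquad u\le w-\ell\ \text{ on }\mathbb R^d, \tag{2.2}$$
$$\liminf_{t\downarrow0}\frac{u(\xi+\mathrm it\tau)}t\ge x\cdot\tau\qquad\text{for all }\tau\in\mathbb R^d. \tag{2.3}$$
If (2.3) holds, we say that $u$ *touches* at $(x,\xi)$.

Touching forces $u(\xi)=0$, and $u=x\cdot\tau$ is always admissible with $\ell=0$. One may think of $u$ as $\log|\hat f|$ for a function $f$ that is concentrated at $(x,\xi)$ and has data of size $\mathrm e^{-\ell}$.

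**Proposition 2.6.** *The visibility function has the following properties.*

*(i) It is concave in $x$.*

*(ii) On $K\times\mathbb R^d$ we have $cW(\xi)\le h(x,\xi)\le C(1+W(\xi))$.*

*(iii) If $w$ is positively homogeneous of degree one, then so is $h(x,\cdot)$, and $h$ is continuous.*

*(iv) Let $h'$ belong to a thick function $w'$ with $w\le w'+k\log(2+|\cdot|)$. Then, for every $\varepsilon\in(0,1)$, we have $h'\ge(1-\varepsilon)h-C_\varepsilon\log(2+|\xi|)$ on $K\times\mathbb R^d$.*

*Proof.* (i) The conditions (2.2) and (2.3) are preserved under convex combinations of the triples $(u,x,\ell)$.

(ii) Let $u$ be admissible with $\ell\ge N_0$, and apply Lemma 2.4 with $N=\ell$ and $\varepsilon=\frac12$. Since $u(\xi)=0$, every $\eta$ satisfies $\ell\le2w(\eta)$ or $\ell\le|\xi-\eta|/r$. This proves the upper bound.

For the lower bound, let $a=W(\xi)>0$ and take
$$u(\zeta)=x\cdot\tau+\rho a\log|\psi((\zeta-\xi)/a)| .$$
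This function is bounded by $H(\tau)$ and touches at $(x,\xi)$. For $|\eta-\xi|<a/2$ we have $w(\eta)\ge a/2$, and for all other real $\eta$ we have $u(\eta)\le-ca$.

(iii) Homogeneity follows by passing to $a\,u(\zeta/a)$. By (ii), it implies $h\le C|\xi|$. Scaling an admissible $u$ so that $\ell\ge N_0$, translating it, and applying Lemma 2.4 gives
$$h(x,\xi')\ge(1-\varepsilon)h(x,\xi)-|\xi-\xi'|/r(\varepsilon).$$
So $h$ is continuous in $\xi$, locally uniformly in $x$. It is continuous in $x$ by (i).

(iv) Replace $u$ by $(1-\varepsilon)u+\varepsilon\,x\cdot\tau+\log|\psi(\varepsilon\rho(\zeta-\xi))|$. On $\mathbb R^d$, the last term is at most $C_\varepsilon-k\log(1+|\eta-\xi|)$. $\square$

**Example 2.7.** (i) Let $\Omega=(-1,1)$, and let $w=0$ on $(-\infty,0]$ and $w=\infty$ elsewhere. For $a>0$ define
$$u_a(\zeta)=\operatorname{Im}\int_a^\zeta\sqrt{1-a/z}\,\mathrm dz\quad\text{for }\tau\ge0,\qquad u_a(\bar\zeta)=u_a(\zeta).$$
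This function equals $-\pi a/2$ on $(-\infty,0]$, is negative on $(0,a)$, and vanishes on $[a,\infty)$. It is harmonic off the two half-lines. It is subharmonic on $\mathbb C$, since its normal derivative $\operatorname{Re}\sqrt{1-a/\eta}$ is non-negative. Moreover, $u_a-|\tau|$ is bounded.

By the Phragmén–Lindelöf principle, $u_a$ is the largest function satisfying (2.2) with $\ell=\pi a/2$. It touches at $(x,\xi)$ exactly if $\xi\ge a$ and $x^2\le1-a/\xi$. Therefore
$$h(x,\xi)=\tfrac\pi2\,\xi\,(1-x^2)\qquad\text{for }\xi>0 .$$

(ii) Let $\Omega=(-1,1)^2$, and let $w=0$ on $\Gamma=\{\xi_1\xi_2\ge0\}$ and $w=\infty$ elsewhere. Then $h=0$ for $\xi\in\Gamma$, and
$$h(x,\xi)=\tfrac\pi2\min_{j=1,2}|\xi_j|(1-x_j^2)\qquad\text{for }\xi\notin\Gamma. \tag{2.4}$$
To see this, let $\xi_1>0>\xi_2$. The functions $u_a(\zeta_1)+u_a(-\zeta_2)$ give the lower bound. The upper bound follows from (i) by restricting an admissible $u$ to the lines $\zeta_2=\xi_2$ and $\zeta_1=\xi_1$.

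A linear change of variables gives the formula for any planar angular range, with $\Omega$ a parallelogram whose sides are parallel to the two extreme X-ray directions.

## 3. Localisation of the Spectral Projections

For $N\ge1$, let $\gamma_N(y)=(N/\pi)^{d/4}\mathrm e^{-N|y|^2/2}$. The wave packet transform
$$T_Nf(x,\xi)=(2\pi)^{-d/2}\int f(y)\,\gamma_N(y-x)\,\mathrm e^{-\mathrm i\xi\cdot(y-x)}\,\mathrm dy$$
is an isometry from $L^2(\mathbb R^d)$ into $L^2(\mathbb R^{2d})$. We define the visible and the invisible region at level $t$ by
$$V(t)=\overline{\{(x,\xi)\in K\times\mathbb R^d\mid h\le t\}},\qquad I(t)=\overline{\{(x,\xi)\in K\times\mathbb R^d\mid h>t\}} .$$
The closures are taken only to ensure measurability.

**Theorem 3.1.** *We use Notation 2.2. For every $\varepsilon\in(0,1)$ there are $C,c>0$ such that, for all $N\ge1$, $\ell\in[0,2N]$, $f\in L^2(\Omega)$ and $g\in L^2(\mathbb R^d)$,*
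$$\|T_Nf\|_{L^2(V(\ell-\varepsilon N))}\le C\mathrm e^{-cN}\big(\|f\|+\mathrm e^{\ell}\|Lf\|\big), \tag{3.1}$$
$$\|T_NL^*g\|_{L^2(I(\ell+\varepsilon N))}\le C\mathrm e^{-cN}\big(\|L^*g\|+\mathrm e^{-\ell}\|g\|\big). \tag{3.2}$$

So functions with small data have almost no mass in the visible region, and functions satisfying a source condition have almost no mass in the invisible one. The two regions meet at the same level $\ell$, up to the arbitrarily small fraction $\varepsilon$ of $N$.

We prepare the proof. Fix $\varepsilon\in(0,\frac17)$, take $r$ from Lemma 2.4, and set $\sigma=\varepsilon\rho/4$. Choose $s>0$ so small that, with $c_0=s^2/16$,
$$s\le\min\{\sigma,r/4\},\qquad c_0\le\varepsilon,\qquad2Ds+s^2+2c_0\le r^2/16. \tag{3.3}$$
For $(x,\xi)\in K\times\mathbb R^d$, put
$$P(\zeta)=\exp\Big(-\mathrm ix\cdot\zeta-\frac{(\zeta-\xi)^2}{2N}\Big),\qquad p=\log|P|=x\cdot\tau+\frac{|\tau|^2-|\eta-\xi|^2}{2N},$$
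where $(\zeta-\xi)^2$ is the bilinear square, and let $q(\zeta)=p(\bar\zeta)$. Both $p$ and $q$ are pluriharmonic. By Plancherel's formula,
$$|T_Nf(x,\xi)|\le C\Big|\int_{\mathbb R^d}\hat f\,\overline P\,\mathrm d\eta\Big|. \tag{3.4}$$

Both estimates of the theorem rest on the next lemma. It turns weak information on a psh function near $(x,\xi)$ into a barrier for the Gaussian $P$.

**Lemma 3.2.** *Let $N$ be large, $0\le\ell\le3N$ and $(x,\xi)\in K\times\mathbb R^d$. Suppose that $u$ is psh on $\mathbb C^d$ and satisfies*

*(a) $u(\zeta)\le H(\tau)+\sigma|\tau|$,*

*(b) $u\le w-\ell$ on $\mathbb R^d$ outside a set of measure at most one,*

*(c) $\sup_\eta\,(u+q)(\eta+\mathrm i\tau)\ge-c_0N$ for every $|\tau|\le sN$.*

*Then there is a psh function $v$ on $\mathbb C^d$ with*

*(a′) $v(\zeta)\le H(\tau)-\sigma|\tau|$,*

*(b′) $v(\zeta)\le w(\eta_0)-\ell+5\varepsilon N$ whenever $\eta_0\in\mathbb R^d$ and $|\zeta-\eta_0|\le1$,*

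*(c′) $v(\zeta)\ge p(\zeta)+\frac{|\zeta-\xi|^2}{2N}-c_0N$ for $|\zeta-\xi|\le sN$.*

*In particular, $v\ge p+c_0N$ on the shell $sN/2\le|\zeta-\xi|\le sN$. Moreover, $h(x,\xi)\ge\ell-6\varepsilon N$.*

*Proof.* Define the psh functions
$$u^*(\zeta)=\max_{\theta\in\mathbb R^d,\ |\theta|\le rN/2}u(\zeta+\theta),\qquad v=(1-\varepsilon)u^*+\varepsilon\big(x\cdot\tau+\tfrac\rho2|\tau|\big).$$
Since $x\cdot\tau+\rho|\tau|\le H(\tau)$, property (a′) follows from (a). For $|\zeta-\eta_0|\le1$, Lemma 2.4 gives $u^*(\zeta)\le w(\eta_0)-\ell+\varepsilon N$. As $w\ge0$ and $\ell\le3N$, this implies (b′) for large $N$.

Let $|\tau|\le sN$. The supremum in (c) is attained at some $\eta_\tau$. Since $u-x\cdot\tau\le D|\tau|$, we find with (3.3) that
$$|\eta_\tau-\xi|^2\le(2Ds+s^2+2c_0)N^2\le(rN/4)^2 .$$
Hence, for $|\zeta-\xi|\le sN$,
$$u^*(\zeta)\ge u(\eta_\tau+\mathrm i\tau)\ge x\cdot\tau-\frac{|\tau|^2}{2N}-c_0N .$$
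Using $|\tau|\le\sigma N$, we obtain
$$v(\zeta)\ge x\cdot\tau+2\sigma|\tau|-\frac{|\tau|^2}{2N}-c_0N\ge x\cdot\tau+\frac{|\tau|^2}N-c_0N,$$
which is (c′).

Finally, let $\tilde v=\max\{v,p\}$ for $|\zeta-\xi|<sN$ and $\tilde v=v$ elsewhere. This function is psh because $v>p$ on the shell. It is bounded by $H(\tau)$, and it touches at $(x,\xi)$ because $p$ does. At the real points of the ball we have $p\le0$, while (b′) and (c′) give $w\ge\ell-6\varepsilon N$. Thus $\tilde v\le w-\ell+6\varepsilon N$ on $\mathbb R^d$, which proves the bound on $h$. $\square$

*Proof of Theorem 3.1.* It suffices to prove the estimates for large $N$ and with $7\varepsilon$ in place of $\varepsilon$. To integrate over all frequencies, we use the weight $\varpi(\zeta)=(1+|\zeta|/N)^{-d}$. It satisfies $\int_{\mathbb R^d}\varpi^2\le CN^d$. We write $\psi_\xi(\zeta)=\psi((\zeta-\xi)/N)$.

**Proof of (3.1).** For $f\ne0$, let
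$$\Lambda(\xi)^2=\int(1+\mathrm e^{2\ell}m^2)\,|\hat f(\eta)|^2\,\varpi(\eta-\xi)^2\,\mathrm d\eta .$$
Then
$$\Lambda(\eta)\le\frac{\Lambda(\xi)}{\varpi(\eta-\xi)},\qquad\int\Lambda^2\le CN^d\big(\|f\|^2+\mathrm e^{2\ell}\|Lf\|^2\big).$$
The product $\hat f\psi_\xi$ is the Fourier transform of a function supported in $\overline\Omega+\overline B_{1/(2N)}$. Hence there is a constant $C_1$ with
$$|\hat f\psi_\xi|(\zeta)\le C_1\Lambda(\xi)\,\mathrm e^{H(\tau)+|\tau|/(2N)},\qquad\|m\hat f\psi_\xi\|_{L^2}\le C_1\mathrm e^{-\ell}\Lambda(\xi). \tag{3.5}$$
Therefore
$$u=\log\frac{|\hat f\psi_\xi|}{C_1\Lambda(\xi)}$$
satisfies (a). It also satisfies (b), by Chebyshev's inequality and $\mathrm e^{-w}\le m$.

Let $x\in K$ and $h(x,\xi)\le\ell-7\varepsilon N$. By Lemma 3.2, condition (c) fails for some $\tau$ with $|\tau|\le sN$. We shift the integral in (3.4) to $\mathbb R^d+\mathrm i\tau$, where the integrand has modulus $|\hat f|\mathrm e^q$.

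- For $|\eta-\xi|\le N/2$ we have $|\psi_\xi|\ge\frac13$. So the integrand is at most $3C_1\Lambda(\xi)\mathrm e^{-c_0N}$.
- For $|\eta-\xi|>N/2$ we use (3.5) with $\eta$ in place of $\xi$, which gives $|\hat f(\eta+\mathrm i\tau)|\le C\Lambda(\xi)\mathrm e^{H(\tau)}/\varpi(\eta-\xi)$. By (3.3),
$$H(\tau)+q\le\frac N{32}-\frac{|\eta-\xi|^2}{2N}\le-\frac N{32}-\frac{|\eta-\xi|^2}{4N}.$$

Together, these bounds give
$$|T_Nf(x,\xi)|\le CN^d\mathrm e^{-c_0N}\Lambda(\xi).$$
Both sides are continuous, so this holds on all of $V(\ell-7\varepsilon N)$. Squaring and integrating proves (3.1).

**Proof of (3.2).** Let $x\in K$ and $h(x,\xi)>\ell'=\ell+7\varepsilon N$. Choose $u$ as in Definition 2.5 at the level $\ell'$. Then (a) and (b) hold with $\ell'$ in place of $\ell$.

To verify (c), let $M$ be a real upper bound for $u+q$ on $\mathbb R^d+\mathrm i\tau$. The function $z\mapsto(u+q)(\xi+z\tau)$ is subharmonic and bounded above on the strip $0\le\operatorname{Im}z\le1$. It is at most $0$ on the lower edge and at most $M$ on the upper edge. The three lines theorem gives $(u+q)(\xi+\mathrm it\tau)\le tM$ for $0<t<1$. Dividing by $t$ and using (2.3), we get $M\ge0$. So Lemma 3.2 provides a function $v$.

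We now approximate $P$ by the Fourier transform of a function with small data. Let $\chi:\mathbb C^d\to[0,1]$ be smooth with $|\nabla\chi|\le C$, equal to one for $|\zeta-\xi|\le sN/2$, and equal to zero for $|\zeta-\xi|\ge sN$. The form $(P/\psi_\xi)\bar\partial\chi$ is $\bar\partial$-closed and supported in the shell.

Hörmander's theorem [13, Theorem 4.4.2] states that, for psh $v$ and a $\bar\partial$-closed $(0,1)$-form $G$, the equation $\bar\partial U=G$ has a solution with
$$\int|U|^2\mathrm e^{-2v}(1+|\zeta-\xi|^2)^{-2}\le\int|G|^2\mathrm e^{-2v}.$$
For $G=(P/\psi_\xi)\bar\partial\chi$, the right hand side is at most $CN^{2d}\mathrm e^{-2c_0N}$, because $v\ge p+c_0N$ on the shell. The function
$$F=\chi P-\psi_\xi U$$
is entire. If $\mathbb B(\zeta)$ denotes the complex unit ball around $\zeta$, the decay of $\psi$ yields
$$\|\psi_\xi U\|_{L^2(\mathbb B(\zeta))}\le CN^{d+2}\mathrm e^{-c_0N}\varpi(\zeta-\xi)^2\,\mathrm e^{|\tau|/(2N)}\sup_{\mathbb B(\zeta)}\mathrm e^v. \tag{3.6}$$

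We apply the mean value inequality on $\mathbb B(\zeta)$ to $F$ and to $F-P$.

- By (c′), we have $|\chi P|\le\mathrm e^{v+c_0N}$. So $|F(\zeta)|$ is bounded by the right hand side of (3.6) with $\mathrm e^{c_0N}$ in place of $\mathrm e^{-c_0N}$. By (a′) and the Paley–Wiener theorem, $F=\hat f_0$ for some $f_0\in L^2(\Omega)$. By (b′) and $c_0\le\varepsilon$, we have on $\mathbb R^d$
$$m|F|\le CN^{d+2}\mathrm e^{-\ell-c_0N}\max\{m,1\}\,\varpi(\eta-\xi)^2. \tag{3.7}$$
- For $|\tau|\le1$ we have $v\le C$ and $|(1-\chi)P|\le C\mathrm e^{-c_0N-|\zeta-\xi|^2/(4N)}$. So, on $\mathbb R^d$,
$$|F-P|\le CN^{d+2}\mathrm e^{-c_0N}\varpi(\eta-\xi)^2. \tag{3.8}$$

For $f=L^*g$, the identity $\langle f,f_0\rangle=\langle g,Lf_0\rangle$ gives
$$\int\hat f\,\overline P=\int\hat f\,\overline{(P-F)}+(2\pi)^{d/2}\int g\,m\overline F .$$
We insert (3.7) and (3.8) and use $\int\max\{m,1\}^2\varpi(\cdot-\xi)^2\le CN^d$. This leads to
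$$|T_Nf(x,\xi)|\le CN^{2d+2}\mathrm e^{-c_0N}\big(\|\varpi(\cdot-\xi)\hat f\|+\mathrm e^{-\ell}\|\varpi(\cdot-\xi)g\|\big).$$
Again, this extends to the closure. Squaring and integrating proves (3.2). $\square$

From now on, $f^\dagger$ is supported in the interior of $K$, and constants may depend on $f^\dagger$. We write
$$J_N(t)=\|T_Nf^\dagger\|_{L^2(I(t))}.$$

**Corollary 3.3.** *For every $\varepsilon\in(0,1)$ there are $C,c>0$ such that, for all $N\ge1$ and $\ell\in[0,2N]$,*
$$J_N(\ell+\varepsilon N)-C\mathrm e^{-cN}\le\sqrt{e(\mathrm e^{-2\ell})}\le J_N(\ell-\varepsilon N)+C\mathrm e^{-cN}.$$

*Proof.* Let $f_1=E_{[0,\mathrm e^{-2\ell}]}f^\dagger$. Then $\mathrm e^\ell\|Lf_1\|\le\|f_1\|$, and $f^\dagger-f_1=L^*g$ for some $g$ with $\mathrm e^{-\ell}\|g\|\le\|f^\dagger\|$.

By (3.2), we have $J_N(\ell+\varepsilon N)\le\|f_1\|+C\mathrm e^{-cN}$.

Conversely, we split $\|f_1\|^2=\langle T_Nf_1,T_Nf^\dagger\rangle$ into the integrals over $V=V(\ell-\varepsilon N)$ and over its complement. By (3.1),
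$$\|f_1\|^2\le C\mathrm e^{-cN}\|f_1\|+\|f_1\|\,\|T_Nf^\dagger\|_{L^2(V^c)} .$$
The set $V^c$ is contained in $I(\ell-\varepsilon N)\cup\{x\notin K\}$. The norm of $T_Nf^\dagger$ on $\{x\notin K\}$ is at most $C\mathrm e^{-cN}$, by the decay of $\gamma_N$. $\square$

## 4. Convergence Rates for Exact and Noisy Data

**Definition 4.1.** We call $(r_\alpha)_{\alpha>0}$ a *standard method* if there are $C,\mu>0$ such that, for $0<\lambda\le\|L\|^2$,
$$|1-\lambda r_\alpha(\lambda)|\le\min\{1,C(\alpha/\lambda)^\mu\},\qquad\sqrt\lambda\,|r_\alpha(\lambda)|\le C/\sqrt\alpha .$$
Its errors for exact and for noisy data are
$$\mathcal E_0(\delta)=\|f_{\delta^2}(y)-f^\dagger\|,\qquad\mathcal E(\delta)=\sup_{\|\tilde y-y\|\le\delta}\ \inf_{\alpha>0}\|f_\alpha(\tilde y)-f^\dagger\| .$$

Examples are Tikhonov and iterated Tikhonov regularisation, the Landweber iteration, Showalter's method and spectral cut-off.

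**Lemma 4.2.** *For $\varepsilon\in(0,\frac14]$ and small $\delta$, both $\mathcal E_0(\delta)$ and $\mathcal E(\delta)$ lie between*
$$\sqrt{e(\delta^{2+2\varepsilon})}-C\delta^c\qquad\text{and}\qquad\sqrt{e(\delta^{2-4\varepsilon})}+C\delta^c .$$

*Proof.* Splitting the spectrum at $\lambda$ gives
$$\sqrt{e(\lambda)}-C\sqrt{\lambda/\alpha}\le\|f_\alpha(y)-f^\dagger\|\le\sqrt{e(\lambda)}+C(\alpha/\lambda)^\mu .$$
This proves both bounds for $\mathcal E_0$. For the upper bound on $\mathcal E$, we take $\alpha=\delta^{2-2\varepsilon}$ and $\lambda=\delta^{2-4\varepsilon}$, and use $\|f_\alpha(\tilde y)-f_\alpha(y)\|\le C\delta/\sqrt\alpha$.

For the lower bound, let $\lambda=\delta^{2+2\varepsilon}$ and $\tilde y=LE_{(\lambda,\infty)}f^\dagger$. Then $\|\tilde y-y\|\le\delta$ for small $\delta$, and $E_{[0,\lambda]}f_\alpha(\tilde y)=0$ for every $\alpha$. $\square$

Combining this lemma with Corollary 3.3, and renaming $\varepsilon$, gives the error of each individual solution.

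**Theorem 4.3.** *We use Notation 2.2 and consider a standard method. For every $\varepsilon\in(0,1)$ there are $C,c>0$ such that, for small $\delta$ and $N=|\log\delta|$,*
$$J_N\big((1+\varepsilon)N\big)-C\delta^c\ \le\ \mathcal E_0(\delta),\ \mathcal E(\delta)\ \le\ J_N\big((1-\varepsilon)N\big)+C\delta^c .$$

*Remark.* The functional $J_N$ does not depend on the method. The lower bound on $\mathcal E$ also holds for every nonlinear method whose output lies in the closed span of the vectors $(L^*L)^kL^*\tilde y$, $k\ge0$. This includes the conjugate gradient method with any stopping rule.

## 5. Relation to Smoothness Conditions

If only the order of convergence is of interest, $h$ can be replaced by $W$, and convexity of $\Omega$ is not needed. Let
$$S(N)^2=(2\pi)^{-d}\int_{\{W>N\}}|\hat f^\dagger(\xi)|^2\,\mathrm d\xi .$$

**Theorem 5.1.** *Let $m$ be as in Notation 2.2, let $\Omega$ be any bounded open set, and let $f^\dagger$ have compact support in $\Omega$. Let $\varphi:[1,\infty)\to(0,\infty)$ be decreasing with $\varphi(N)\le C\varphi(2N)$. For every standard method, the following are equivalent:*

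*(i) $\|f_\alpha(y)-f^\dagger\|=\mathcal O(\varphi(|\log\alpha|))$ as $\alpha\to0$.*

*(ii) $\mathcal E(\delta)=\mathcal O(\varphi(|\log\delta|))$ as $\delta\to0$.*

*(iii) $S(N)=\mathcal O(\varphi(N))$ as $N\to\infty$.*

*Proof.* We show that there is a constant $b\ge1$, depending only on $\Omega$, $K$ and $m$, with
$$S(bN)-C\mathrm e^{-cN}\le\sqrt{e(\mathrm e^{-2N})}\le S(N/b)+C\mathrm e^{-cN}. \tag{5.1}$$
The theorem then follows from Lemma 4.2. Indeed, the assumption on $\varphi$ absorbs constant factors in the argument, and it implies that $\varphi$ decays at most polynomially.

Let first $\Omega$ be convex, and take $\ell=N$ and $\varepsilon=\frac12$ in Theorem 3.1. By Proposition 2.6 (ii), there is $b_1\ge1$ such that (3.1) holds on $K\times\{W\le N/b_1\}$ and (3.2) holds on $K\times\{W>b_1N\}$.

In this form, both estimates extend to arbitrary $\Omega$. For (3.1), we regard $f$ as a function on a ball containing $\Omega$. For (3.2), we cover $K$ by finitely many compact sets, each contained in an open ball $B\subset\Omega$. The restriction of $L^*g$ to $B$ is given by the adjoint of the operator (1.1) on $B$. The remaining part of $L^*g$ contributes at most $C\mathrm e^{-cN}\|L^*g\|$, by the decay of $\gamma_N$.

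The proof of Corollary 3.3 now places $\sqrt{e(\mathrm e^{-2N})}$, up to $C\mathrm e^{-cN}$, between the norms of $T_Nf^\dagger$ on $\mathbb R^d\times\{W>b_1N\}$ and on $\mathbb R^d\times\{W>N/b_1\}$. Moreover,
$$\int|T_Nf^\dagger(x,\xi)|^2\,\mathrm dx=(2\pi)^{-d}(\pi N)^{-d/2}\int|\hat f^\dagger(\eta)|^2\,\mathrm e^{-|\xi-\eta|^2/N}\,\mathrm d\eta .$$
Since $W$ is Lipschitz with constant one, (5.1) follows with $b=2b_1$. $\square$

By (5.1), condition (iii) is also equivalent to $\sqrt{e(\lambda)}=\mathcal O(\varphi(|\log\lambda|))$. It is therefore the explicit form of the corresponding variational and approximate source conditions in [1, 10].

**Example 5.2.** For limited angle tomography, as in Example 2.3 (ii), $1+W(\xi)$ is comparable to $\operatorname{dist}(\xi,\Gamma)+\log(2+|\xi|)$. Hence $\mathcal E(\delta)=\mathcal O(|\log\delta|^{-\nu})$, $\nu>0$, holds if and only if
$$\int_{\operatorname{dist}(\xi,\Gamma)>N}|\hat f^\dagger|^2\,\mathrm d\xi+\int_{|\xi|>\mathrm e^N}|\hat f^\dagger|^2\,\mathrm d\xi=\mathcal O(N^{-2\nu}).$$
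So the rate requires $B^\nu_{2,\infty}$ regularity measured by the distance to the visible cone, but only logarithmic regularity inside that cone.

We can also determine which rates occur at all.

**Proposition 5.3.** *In the setting of Theorem 5.1, suppose that $W(\xi)\ge c|\xi|$ on a non-empty open cone. Let $\omega:[0,\infty)\to[0,\infty)$ be increasing. There is a non-zero $f^\dagger$, compactly supported in $\Omega$, with $\mathcal E(\delta)=\mathcal O(\mathrm e^{-\omega(|\log\delta|)})$ if and only if*
$$\int_1^\infty\frac{\omega(N)}{N^2}\,\mathrm dN<\infty .$$
*In particular, no non-zero compactly supported object is reconstructed at a Hölder rate.*

*Proof.* Suppose that the rate holds. By Lemma 4.2 and (5.1),
$$S(bN)\le C\mathrm e^{-\omega_1(N)},\qquad\omega_1(N)=\min\{\omega(N/2),cN\}.$$
As $\hat f^\dagger$ is entire and non-zero, there are $t_0>0$ and a spherical cap $\Theta$ in the cone such that $|\hat f^\dagger(\mathrm it_0\theta)|\ge c$ for $\theta\in\Theta$. The Poisson–Jensen inequality for $z\mapsto\hat f^\dagger(z\theta)$ gives
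$$\int_\Theta\int_1^\infty t^{-2}\log^-|\hat f^\dagger(t\theta)|\,\mathrm dt\,\mathrm d\theta<\infty .$$
By Jensen's inequality, the mean of $\log^-|\hat f^\dagger(t\theta)|$ over $[2^k,2^{k+1}]\times\Theta$ is at least $\omega_1(c2^k)-C$. Hence $\int_1^\infty\omega_1(N)N^{-2}\,\mathrm dN<\infty$. By monotonicity $\omega_1(N)=o(N)$, and so $\omega_1(N)=\omega(N/2)$ for large $N$.

Conversely, let the integral converge, so that $\omega(N)=o(N)$. Fix a closed ball $K\subset\Omega$ and the corresponding $b$. For every increasing $\tilde\omega$ with convergent integral, there are non-zero functions on $\mathbb R$ with arbitrarily small support whose Fourier transforms are $\mathcal O(\mathrm e^{-\tilde\omega(|t|)})$. This is Ingham's theorem, see [21, Chapter IV].

Taking tensor products, we obtain $f^\dagger\ne0$, supported in the interior of $K$, with
$$|\hat f^\dagger(\xi)|\le C(1+|\xi|)^{-d}\mathrm e^{-\omega(4b|\xi|)} .$$
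Since $W\le C+|\xi|$, this gives $S(N)\le C\mathrm e^{-\omega(2bN)}$. The rate follows from (5.1) and Lemma 4.2 with $\varepsilon=\frac14$. $\square$

## 6. Connection to the Edges of the Solution

We return to convex $\Omega$. Assume that there are a thick function $w_0$, positively homogeneous of degree one, and a constant $k$ such that
$$w\le w_0+k\log(2+|\cdot|),\qquad w_0\le w+k\log(2+|\cdot|). \tag{6.1}$$
This holds for the three transforms in Example 2.3. Let $h_0$ be the visibility function of $w_0$.

**Theorem 6.1.** *We use Notation 2.2 and assume (6.1). Let $f^\dagger\in BV\cap L^\infty$ be real-valued with compact support in $\Omega$. Denote its jump set by $\Sigma$, the unit normal by $\nu$, and the jump height by $[f^\dagger]$. Then every standard method satisfies*
$$\lim_{\delta\to0}|\log\delta|\,\mathcal E(\delta)^2=\frac1{2\pi}\int_\Sigma[f^\dagger]^2\big(h_0(x,\nu)+h_0(x,-\nu)\big)\,\mathrm d\mathcal H^{d-1}(x), \tag{6.2}$$
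*and the same is true for $\mathcal E_0$.*

*Proof.* Write $f=f^\dagger$. Let $M_N$ be the image of the measure $N|T_Nf|^2\,\mathrm dx\,\mathrm d\xi$ under $(x,\xi)\mapsto(x,\theta)=(x,\xi/N)$. Define a measure $M$ by
$$\int\Phi\,\mathrm dM=\frac1{2\pi}\int_\Sigma[f]^2\int_{\mathbb R}\Phi(x,a\nu)\,\frac{\mathrm da}{a^2}\,\mathrm d\mathcal H^{d-1}(x).$$
We first show that $M_N\to M$ away from $\theta=0$. For related Fourier asymptotics of $BV$ functions, see [4].

Let $\chi\in C_c(\mathbb R^d)$ be non-negative, let $t\in\mathbb R^d$, and put $\Delta f=f(\cdot+t/N)-f$. Then, compare [17],
$$N\int\chi|\Delta f|^2\to\int_\Sigma\chi[f]^2|\nu\cdot t|\,\mathrm d\mathcal H^{d-1}. \tag{6.3}$$
Indeed, for $d=1$ the left hand side is a double integral against $Df\otimes Df$. Its kernel is bounded and converges to $|t|\chi$ on the diagonal and to zero elsewhere. The expression is also bounded by $C\|f\|_\infty|Df|(\mathbb R)$. So the general case follows by slicing [2, Theorem 3.108] and dominated convergence.

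By Plancherel's formula,
$$\int\chi(x)(1-\cos t\cdot\theta)\,\mathrm dM_N=\frac N2\int\chi(x)\,\big\|\Delta\big(f\gamma_N(\cdot-x)\big)\big\|^2\,\mathrm dx .$$
We expand
$$\Delta\big(f\gamma_N(\cdot-x)\big)=(\Delta f)\,\gamma_N(\cdot+t/N-x)+f\,\Delta\gamma_N(\cdot-x)$$
and consider the three resulting terms.

- The square of the first summand contributes one half of the limit in (6.3).
- We have $N\|\Delta\gamma_N\|^2\to|t|^2/2$, and $N|\Delta\gamma_N|^2$ concentrates at the origin. So the square of the second summand contributes $\frac14|t|^2\int\chi f^2$.
- The mixed term is at most $CN\|\Delta f\|_{L^1}\|\Delta\gamma_N\|=\mathcal O(N^{-1/2})$.

Since $\int_{\mathbb R}(1-\cos(a\,\nu\cdot t))\,a^{-2}\,\mathrm da=\pi|\nu\cdot t|$, we arrive at
$$\int\chi\,(1-\cos t\cdot\theta)\,\mathrm dM_N\to\int\chi\,(1-\cos t\cdot\theta)\,\mathrm dM+\frac{|t|^2}4\int\chi f^2 .$$

As $f$ is real, the measures are symmetric in $\theta$. Both sides are therefore Lévy–Khintchine exponents, and the associated infinitely divisible laws converge weakly. In that situation, the Lévy measures converge when tested with bounded continuous functions that vanish near zero [19, Theorem 8.7]. Thus
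$$\int\chi(x)\Phi(\theta)\,\mathrm dM_N\to\int\chi(x)\Phi(\theta)\,\mathrm dM$$
for all such $\Phi$. In particular, the measures $M_N$ are tight on $K\times\{|\theta|\ge1\}$.

Let $Q$ be the right hand side of (6.2), and let $a>0$. By Proposition 2.6, $h_0$ is continuous, homogeneous, and bounded by $C|\theta|$. The definition of $M$ gives $M(\{h_0=a\})=0$ and $M(\{h_0>a\})=Q/a$. Hence the sets $\{x\in K,\ h_0>a\}$ and $\{x\in K,\ h_0\ge a\}$ both have $M_N$-measure tending to $Q/a$.

Finally, Proposition 2.6 (iv) applies in both directions. So, for $\varepsilon$ small enough in terms of a given $\varepsilon'>0$, and for large $N$, we have within $K\times\mathbb R^d$
$$I((1+\varepsilon)N)\supset\{h_0>(1+\varepsilon')N,\ |\xi|<N^2\},$$
$$I((1-\varepsilon)N)\subset\{h_0\ge(1-\varepsilon')N\}\cup\{|\xi|\ge N^2\}.$$
By tightness, the set $\{|\xi|\ge N^2\}$ does not contribute in the limit. Theorem 4.3 now shows that all limit points of $|\log\delta|\,\mathcal E(\delta)^2$ and of $|\log\delta|\,\mathcal E_0(\delta)^2$ lie between $Q/(1+\varepsilon')$ and $Q/(1-\varepsilon')$. We let $\varepsilon'\to0$. $\square$

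**Example 6.2.** Consider X-ray tomography on the square $(-1,1)^2$ with an angular range of $90^\circ$, so that $\Gamma=\{\xi_1\xi_2\ge0\}$. By (2.4),
$$\lim_{\delta\to0}|\log\delta|\,\mathcal E(\delta)^2=\frac12\int_{\Sigma\cap\{\nu_1\nu_2<0\}}[f^\dagger]^2\,\min_{j=1,2}|\nu_j|(1-x_j^2)\,\mathrm d\mathcal H^1(x).$$
Only the invisible edges in the sense of [18] contribute. Their weight tends to zero as the normal approaches the measured range, and also as the edge approaches the boundary of the field of view.

## Conclusion

For the operators (1.1), the spectral function that governs convergence rates in [1, 16] is a phase space tail of the solution. The relevant region is described by one function $h$, which depends only on the domain and the symbol. This makes logarithmic source conditions explicit for limited angle tomography and for a large class of deconvolution problems. For objects with edges, it gives the error together with its constant, which is the same for all standard spectral methods.

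The upper bounds require that the support of the solution stays away from $\partial\Omega$, and the exact asymptotics require convexity of $\Omega$. Because of the remainder $\delta^c$, the estimates do not determine Hölder exponents for mildly ill-posed symbols. Band-limited and Gaussian symbols are not thick and are not covered.
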